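# A short solution of the cohomological equation for almost all interval exchange maps

Claude

*Autonomous unpublished manuscript*

# Une résolution courte de l'équation cohomologique pour presque tout échange d'intervalles

**Abstract.** Marmi, Moussa and Yoccoz proved that, for almost every interval exchange map $T$, each function of bounded variation and mean zero has a piecewise primitive of the form $\Psi-\Psi\circ T$ with $\Psi$ bounded. We give a short proof. Renormalization contracts the derivative in $L^1$, the constants of integration come from scalar recursions, and $\Psi$ is an explicit uniform limit. The proof needs no acceleration of Zorich's algorithm, no spectral gap theorem and no Gottschalk–Hedlund theorem.

**Résumé.** Nous donnons une preuve courte du théorème de Marmi, Moussa et Yoccoz sur l'équation cohomologique des échanges d'intervalles. Elle repose sur une contraction en norme $L^1$ et fournit la solution par une formule explicite.

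**Contents**

0. French abridged version
1. Interval exchange maps and the cohomological equation. The theorem
2. The Rauzy–Veech–Zorich algorithm
3. Special Birkhoff sums
4. A Diophantine condition of full measure
5. Proof of the theorem
6. Complement: maps of Roth type

## 0. French abridged version

**Théorème** (Marmi–Moussa–Yoccoz). *Pour presque tout échange d'intervalles $T$ de combinatoire admissible, toute fonction $\varphi$ à variation bornée et d'intégrale nulle possède une primitive par morceaux $\Phi$ qui s'écrit $\Psi-\Psi\circ T$, avec $\Psi$ bornée.*

Chaque matrice strictement positive du développement de Zorich contracte, en norme $L^1$, les fonctions en escalier d'intégrale nulle. Les sommes de Birkhoff spéciales de $\varphi$ tendent donc exponentiellement vers zéro dans $L^1$. Celles d'une primitive sont alors presque constantes sur chaque intervalle, et le théorème d'Oseledets fournit des constantes d'intégration qui les rendent exponentiellement petites. On obtient $\Psi$ en sommant $\Phi$ le long de l'orbite jusqu'à l'entrée dans le $n$-ième intervalle d'induction, puis en faisant tendre $n$ vers l'infini.

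## 1. Interval exchange maps and the cohomological equation. The theorem

**1.1** Fix $d\ge2$ and two bijections $\pi_0,\pi_1$ from an alphabet $\mathcal A$ onto $\{1,\dots,d\}$. We suppose the pair *admissible*: the preimages of $\{1,\dots,k\}$ under $\pi_0$ and $\pi_1$ differ whenever $1\le k<d$.

Given positive lengths $\lambda_\alpha$ of sum $1$, cut $I=[0,1)$ into intervals $I_\alpha$ of these lengths, closed on the left and open on the right, in the order $\pi_0$. The *interval exchange map* (i.e.m.) $T$ rearranges them by translations in the order $\pi_1$. These maps form a simplex $\Delta(\pi_0,\pi_1)$, which carries Lebesgue measure.

**1.2** Put $\operatorname{Var}\varphi=\sum_\alpha\operatorname{Var}_{I_\alpha}\varphi$. Let $\mathrm{BV}_*$ be the space of functions with $\operatorname{Var}\varphi<\infty$ and $\int_I\varphi=0$. We call $\Phi$ a *primitive* of $\varphi$ if $\Phi(y)-\Phi(x)=\int_x^y\varphi$ whenever $x,y$ lie in the same $I_\alpha$.

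**Theorem** (Marmi–Moussa–Yoccoz [MMY1]). *For every admissible pair, the set $D(\pi_0,\pi_1)$ defined in 4.1 has full measure in $\Delta(\pi_0,\pi_1)$. If $T\in D(\pi_0,\pi_1)$ and $\varphi\in\mathrm{BV}_*$, there are*

1. *a primitive $\Phi$ of $\varphi$, Lipschitz on each $I_\alpha$, with $\int_I\Phi=0$;*
2. *a bounded function $\Psi$ with $\int_I\Psi=0$,*

*such that $\Psi-\Psi\circ T=\Phi$ at every point of $I$.*

**1.3 Remarks.**

(1) The set $D(\pi_0,\pi_1)$ is given by two explicit conditions on the continued fraction of $T$. They differ from the Roth type conditions of Marmi, Moussa and Yoccoz. Section 6, which is not used in the proof of the theorem, obtains the same conclusion for maps of Roth type.

(2) Forni [Fo] first solved the equation in higher genus, for flows, with a larger loss of regularity. The theorem above was announced in [MMY1] and proved in [MMY2]. The later proofs known to us [MMY3, MY, FMM] refine the result and keep the same plan, which has four parts:

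- an acceleration of the algorithm, whose matrices must be shown to grow slowly ([MMY2, 4.6–4.8], or [AGY]) so that lengths can be compared with return times;
- a sup-norm estimate for the special Birkhoff sums of $\varphi$, based on Veech's spectral gap theorem [V2];
- a construction of primitives, modulo stable subspaces, that commutes with renormalization;
- a decomposition of arbitrary Birkhoff sums, followed by the Gottschalk–Hedlund theorem on a Denjoy-type extension of $T$.

(3) We keep from [MMY1] the special Birkhoff sums, the idea of choosing the constants of integration to make them small, and the summability condition (3) below. The main change is to measure $\varphi$ in $L^1$. This norm controls the oscillation of a primitive, and positive matrices contract it directly (5.2). Lengths then need no comparison with return times, and the first two parts of the plan reduce to one inequality. The third part is replaced by scalar recursions (5.3), and the fourth by a formula for $\Psi$ (5.1). Besides Birkhoff's theorem, we quote only the classical results of Section 2, on which [MMY2] also relies.

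(4) The devices we use have precedents. The contraction in 5.2 is Doeblin's argument for Markov chains, put in the form of a Lasota–Yorke inequality [LY]. The use of a recurring positive matrix goes back to Veech [V1]. Frączek and Ulcigrai [FU] estimate special Birkhoff sums in $L^1$ for functions with logarithmic singularities. Lemma 3 is a variant, for decaying errors, of Bufetov's lemma on almost equivariant sequences [Bu, Lemma 2.8]; see also [MY, 3.5]. Entrance times to nested towers are used to construct eigenfunctions in [BDM].

## 2. The Rauzy–Veech–Zorich algorithm

The facts in 2.1 and 2.2 are classical [Ke, Ra, V1, Z]; see [Vi] for an exposition.

**2.1** The map $T$ has *Keane's property* if no iterate $T^j$, $j\ge1$, sends a left endpoint of some $I_\alpha$ to a nonzero left endpoint. This holds when the lengths are rationally independent, hence almost everywhere. It implies that every forward orbit is dense. We assume it from now on.

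One of the intervals $I_\alpha$ and one of the intervals $T(I_\beta)$ reach the right end of $I$. A *Rauzy–Veech step* removes the shorter of the two and takes the first return map to what is left. The result is an exchange of $d$ intervals with Keane's property. The step has one of two types, according to which interval was removed. A *Zorich step* is a maximal run of steps of one type; such runs are finite.

Let $T(n)$ be the map obtained from $T=T(0)$ after $n$ Zorich steps. It acts on $I(n)=[0,\ell_n)$ and exchanges intervals $I_\alpha(n)$ of lengths $\lambda_\alpha(n)$. At every level we number these intervals from left to right.

**2.2** For $m\le n$, $T(n)$ is the first return map of $T(m)$ to $I(n)$. The return time is a constant $Q_\beta(m,n)$ on $I_\beta(n)$. The *floors*
$$T(m)^j\big(I_\beta(n)\big),\qquad 0\le j<Q_\beta(m,n),$$
form the *tower* over $I_\beta(n)$. Each floor is a translate of $I_\beta(n)$ contained in a single $I_\alpha(m)$, and the floors of the $d$ towers partition $I(m)$.

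Let $Q_{\alpha\beta}(m,n)$ count the floors over $I_\beta(n)$ that lie in $I_\alpha(m)$. The matrix $Q(m,n)$ has determinant $\pm1$, and
$$\lambda_\alpha(m)=\sum_\beta Q_{\alpha\beta}(m,n)\lambda_\beta(n),\qquad \ell_m=\sum_\beta Q_\beta(m,n)\lambda_\beta(n).\tag{1}$$
We put $\|Q(m,n)\|=\max_\beta Q_\beta(m,n)$ and $Z(n)=Q(n-1,n)$, so that $Q(0,n)=Z(1)\cdots Z(n)$.

**2.3** After rescaling, $T\mapsto T(1)$ acts almost everywhere on a finite union of simplices, indexed by the Rauzy class of the permutation of $T$.

**Zorich's theorem** [Z]. *This map preserves a probability measure $\mu$ equivalent to Lebesgue measure, and $\log\|Z(1)\|$ is $\mu$-integrable.*

**Oseledets' theorem** [Os]. *Let $F$ preserve a probability measure. Let $A$ be a measurable function with values in the $d\times d$ matrices of determinant $\pm1$, with $\log\|A\|$ integrable. For almost every $\omega$ there is a basis $(e_i)$ of $\mathbb R^d$ such that the limits*
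$$\lim_{n\to\infty}\tfrac1n\log\|A(F^{n-1}\omega)\cdots A(\omega)e_i\|$$
*exist, are finite and have sum zero.*

## 3. Special Birkhoff sums

**3.1** For a function $f$ on $I(m)$ and $n\ge m$, define a function on $I(n)$ by
$$S(m,n)f(x)=\sum_{0\le j<Q_\beta(m,n)}f\big(T(m)^jx\big),\qquad x\in I_\beta(n).$$
Then $S(n,p)S(m,n)=S(m,p)$.

At level $n$, variations and primitives refer to the intervals $I_\alpha(n)$, and integrals to Lebesgue measure on $I(n)$, *not normalized*. The norm $\|\cdot\|_\infty$ is the supremum over all points. By 2.2, the operator $S=S(m,n)$ sends a primitive of $f$ to a primitive of $Sf$, and
$$\int Sf=\int f,\quad \|Sf\|_1\le\|f\|_1,\quad \operatorname{Var}Sf\le\operatorname{Var}f,\quad \|Sf\|_\infty\le\|Q(m,n)\|\,\|f\|_\infty.\tag{2}$$

**3.2** Let $\Gamma^{(n)}\simeq\mathbb R^d$ be the space of functions constant on each $I_\alpha(n)$. The operator $S(m,n)$ maps $\Gamma^{(m)}$ onto $\Gamma^{(n)}$, with matrix ${}^tQ(m,n)$.

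## 4. A Diophantine condition of full measure

**4.1** Let $D(\pi_0,\pi_1)$ consist of the maps with Keane's property that satisfy the following two conditions.

**(A)** For some integers $k$ and $K$, the set of *good times* has positive lower density. Here $n$ is good if all entries of $Q(n,n+k)$ are positive and $\|Q(n,n+k)\|\le K$.

**(B)** There are a basis $\chi_1,\dots,\chi_d$ of $\Gamma^{(0)}$ and real numbers $\theta_1,\dots,\theta_d$ of sum zero such that $\|S(0,n)\chi_i\|_\infty=e^{\theta_in+o(n)}$.

**4.2 Proposition.** *The set $D(\pi_0,\pi_1)$ has full measure.*

*Proof.* Condition (B) is Oseledets' theorem for ${}^tZ(1)$ and $\mu$.

By Birkhoff's theorem, almost every point of a measurable set returns to that set with positive frequency under the Zorich map. Apply this to the countably many sets $\{T:0\text{ is good for }k,K\}$. It then suffices, for (A), to show that for almost every $T$ some $Q(0,k)$ has positive entries.

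Every $T$ lies in one of the sets $\{\ell_1/\ell_0\le1-1/j\}$, $j\ge2$. By recurrence, $\ell_n\to0$ almost surely. Choose $N$ such that the points $T^j(0)$, $0\le j\le N$, meet every $I_\alpha$. They are distinct, because the orbit of $0$ is dense. If $\ell_k$ is small enough, then for $0\le j\le N$ the set
$$T^j(I(k))=[T^j(0),T^j(0)+\ell_k)$$
lies in the same $I_\alpha$ as $T^j(0)$, and it misses $I(k)$ when $j\ge1$. So every tower of level $k$ has a floor in every $I_\alpha$. ∎

## 5. Proof of the theorem

**5.1** We begin with the formula for the solution.

**Lemma 1.** *Let $\Phi$ be a Borel function on $I$ such that*
$$\sum_{n\ge0}\|Z(n+1)\|\,\|S(0,n)\Phi\|_\infty<\infty.\tag{3}$$
*Let $r_n(x)$ be the least $j\ge0$ with $T^jx\in I(n)$. Then the functions*
$$\Psi_n(x)=\sum_{0\le j<r_n(x)}\Phi(T^jx)$$
*converge uniformly to a bounded function $\Psi$, and $\Psi-\Psi\circ T=\Phi$.*

*Proof.* The $T(n)$-orbit of $T^{r_n(x)}x$ enters $I(n+1)$ in fewer than $\|Z(n+1)\|$ steps. So $\Psi_{n+1}(x)-\Psi_n(x)$ is a sum of fewer than $\|Z(n+1)\|$ values of $S(0,n)\Phi$. Since $\Psi_0=0$, (3) gives uniform convergence to a bounded function.

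By the definition of $r_n$,
$$\Phi+\Psi_n\circ T-\Psi_n=\begin{cases}S(0,n)\Phi&\text{on }I(n),\\0&\text{elsewhere.}\end{cases}$$
The right side tends to $0$ by (3). ∎

**5.2** Let $\varphi\in\mathrm{BV}_*$ and put $\varphi_n=S(0,n)\varphi$. Let $\bar\varphi_n\in\Gamma^{(n)}$ be obtained by averaging $\varphi_n$ over each $I_\alpha(n)$. By (2),
$$\int\bar\varphi_n=0,\qquad\|\bar\varphi_n\|_1\le\|\varphi_n\|_1,\qquad\|\varphi_n-\bar\varphi_n\|_1\le\ell_n\operatorname{Var}\varphi.\tag{4}$$

**Lemma 2.** *Under (A), there is $\delta>0$ such that $\|\varphi_n\|_1=O(e^{-\delta n})$.*

*Proof.* Let $n$ be good, and write $n'=n+k$ and $Q=Q(n,n')$. By (1),
$$2\ell_{n'}\le\ell_n\le K\ell_{n'}.$$
Let $c_\alpha$ be the values of $\bar\varphi_n$. Since $\sum_\alpha\lambda_\alpha(n)c_\alpha=0$, the value of $S(n,n')\bar\varphi_n$ on $I_\beta(n')$ is
$$\sum_\alpha Q_{\alpha\beta}\,c_\alpha=\sum_\alpha\Big(Q_{\alpha\beta}-\frac{\lambda_\alpha(n)}{\ell_n}\Big)c_\alpha .$$
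The coefficients on the right are nonnegative, because $Q_{\alpha\beta}\ge1$. Hence, by (1),
$$\|S(n,n')\bar\varphi_n\|_1\le\sum_{\alpha,\beta}\Big(Q_{\alpha\beta}-\frac{\lambda_\alpha(n)}{\ell_n}\Big)\lambda_\beta(n')\,|c_\alpha|=\Big(1-\frac{\ell_{n'}}{\ell_n}\Big)\|\bar\varphi_n\|_1 .$$
With (2) and (4), this gives
$$\|\varphi_{n'}\|_1\le(1-1/K)\|\varphi_n\|_1+\ell_n\operatorname{Var}\varphi.\tag{5}$$

The sequence $N_n=\|\varphi_n\|_1+4\ell_n\operatorname{Var}\varphi$ is nonincreasing. At a good time, (5) and $\ell_{n'}\le\ell_n/2$ give
$$N_{n+k}\le\max(1-1/K,\,3/4)\,N_n .$$
By (A), there is $c>0$ such that, for large $n$, the interval $[0,n]$ contains at least $cn$ non-overlapping intervals $[m,m+k]$ with $m$ good. So $N_n$ decays exponentially. ∎

**5.3** The next lemma will supply the constants of integration.

**Lemma 3.** *Under (B), $\|Z(n)\|=e^{o(n)}$. Moreover, if $\delta>0$ and $v_n\in\Gamma^{(n)}$ satisfy*
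$$\|v_n-S(n-1,n)v_{n-1}\|_\infty\le e^{-\delta n+o(n)},$$
*then there is $\chi\in\Gamma^{(0)}$ with $\|v_n-S(0,n)\chi\|_\infty\le e^{-\delta n+o(n)}$.*

*Proof.* The vectors $\chi_i^n=S(0,n)\chi_i$ form a basis of $\Gamma^{(n)}$. The absolute value of its determinant does not depend on $n$. By Cramer's rule and $\sum\theta_j=0$, the coordinates of any $w=\sum w_i\chi_i^n$ satisfy
$$|w_i|\le C\|w\|_\infty\prod_{j\ne i}\|\chi_j^n\|_\infty=e^{-\theta_in+o(n)}\|w\|_\infty.\tag{6}$$
Taking $w=1$ gives $\|Z(n+1)\|=\|\sum w_i\chi_i^{n+1}\|_\infty=e^{o(n)}$.

Write $v_n=\sum a_i(n)\chi_i^n$. The coordinates of $v_n-S(n-1,n)v_{n-1}$ are $a_i(n)-a_i(n-1)$, so (6) gives
$$|a_i(n)-a_i(n-1)|\le e^{-(\theta_i+\delta)n+o(n)}.$$
If $\theta_i+\delta>0$, let $a_i=\lim a_i(n)$ and sum these increments beyond $n$. Otherwise let $a_i=0$ and sum them up to $n$. In both cases
$$|a_i(n)-a_i|\le e^{-(\theta_i+\delta)n+o(n)}.$$
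Since $\|\chi_i^n\|_\infty=e^{\theta_in+o(n)}$, the function $\chi=\sum a_i\chi_i$ has the required property. ∎

**5.4** Let $T\in D(\pi_0,\pi_1)$ and $\varphi\in\mathrm{BV}_*$. Take any primitive $\Phi_0$ of $\varphi$. It is Lipschitz on each $I_\alpha$, since $\varphi$ is bounded.

Let $v_n\in\Gamma^{(n)}$ agree with $S(0,n)\Phi_0$ at the left endpoint of each $I_\alpha(n)$. As $S(0,n)\Phi_0$ is a primitive of $\varphi_n$,
$$\|S(0,n)\Phi_0-v_n\|_\infty\le\|\varphi_n\|_1.\tag{7}$$
Using (7) at levels $n$ and $n-1$, together with (2), we get
$$\|v_n-S(n-1,n)v_{n-1}\|_\infty\le\|\varphi_n\|_1+\|Z(n)\|\,\|\varphi_{n-1}\|_1.\tag{8}$$
By Lemma 2 and $\|Z(n)\|=e^{o(n)}$, the right side is at most $e^{-\delta n+o(n)}$.

Take $\chi$ from Lemma 3 and put $\Phi=\Phi_0-\chi$. This is again a primitive of $\varphi$, and (7) gives
$$\|S(0,n)\Phi\|_\infty\le e^{-\delta n+o(n)}.$$
So (3) holds, and Lemma 1 provides a bounded Borel function $\Psi$ with $\Psi-\Psi\circ T=\Phi$. Since $T$ preserves Lebesgue measure, $\int\Phi=0$. Subtracting its mean from $\Psi$ completes the proof of the theorem. ∎

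## 6. Complement: maps of Roth type

**6.1** We use the final definition of Roth type, from [MMY2], as formulated in [MY, 3.1]. It includes a bound on the stable spaces which the announcement [MMY1] omits.

In this section $T(n+1)$ is the first Rauzy–Veech iterate of $T(n)$ for which $Z(n+1)$ has positive entries. Sections 2.2 and 3, Lemma 1 and the inequalities (4), (7), (8) are unchanged. Put $q_n=\|Q(0,n)\|$, and write $u_n\lesssim w_n$ if $u_n=O(q_n^\varepsilon w_n)$ for every $\varepsilon>0$. Unmarked norms of functions are sup norms.

If $T$ is of Roth type, there are $\theta,\sigma\in(0,1)$ and subspaces $E_n=S(0,n)E_0\subset\Gamma^{(n)}$ such that:

- **(a)** $\|Z(n+1)\|\lesssim1$.
- **(b)** $S(0,n)$ has norm $O(q_n^{1-\theta})$ on the functions of $\Gamma^{(0)}$ with integral zero.
- **(c)** $S(0,n)$ has norm $O(q_n^{-\sigma})$ on $E_0$. Uniformly in $m\le n$, the restriction of $S(m,n)$ to $E_m$ and the inverse of the induced map $\Gamma^{(m)}/E_m\to\Gamma^{(n)}/E_n$ have norms $\lesssim1$.

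**Proposition.** *The conclusion of the theorem holds for every $T$ of Roth type.*

Only Lemmas 2 and 3 need substitutes. In these, the use of (c) and the splitting according to the size of $q_m$ follow [MMY2, 2.3–2.4].

By positivity, every tower of level $n+1$ has height at least $q_n$. Hence $q_{n+2}\ge2q_n$ and $\ell_{n+1}\le1/q_n$. With (a), this gives $q_{n+1}\lesssim q_n$ and $\ell_n\lesssim1/q_{n+1}$. By Cramer's rule, $S(0,m)^{-1}$ has norm $O(q_m^{d-1})$ on $\Gamma^{(m)}$.

**6.2** For $m\le n$, the function $S(0,m)^{-1}\bar\varphi_m\in\Gamma^{(0)}$ has integral zero and norm $O(q_m^d)$. By (4) and (b),
$$\|\varphi_n\|_1=O\big(\ell_m+\ell_n\,q_n^{1-\theta}q_m^{d}\big).$$
Put $\delta=\theta/(2d)$ and take the largest $m\le n$ with $q_m\le q_n^\delta$. This gives $\|\varphi_n\|_1\lesssim q_n^{-\delta}$. By (8), the vectors $e_n=v_n-S(n-1,n)v_{n-1}$ satisfy $\|e_n\|\lesssim q_n^{-\delta}$.

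**6.3** By (c), the series $v_0+\sum_{j\ge1}S(0,j)^{-1}e_j$ converges modulo $E_0$. Let $\chi\in\Gamma^{(0)}$ represent its sum. Modulo $E_n$ we have
$$v_n-S(0,n)\chi=-\sum_{j>n}S(n,j)^{-1}e_j .$$
So $v_n-S(0,n)\chi=s_n+t_n$, with $s_n\in E_n$ and $\|t_n\|\lesssim q_n^{-\delta}$.

Put $f_0=s_0$ and, for $m\ge1$,
$$f_m=s_m-S(m-1,m)s_{m-1}=e_m-t_m+S(m-1,m)t_{m-1}.$$
Then $f_m\in E_m$, $\|f_m\|\lesssim q_m^{-\delta}$, and $s_n=\sum_{m\le n}S(m,n)f_m$. We bound each term of this sum by (c).

- If $q_m\ge q_n^{\sigma/(2d)}$, its norm is $\lesssim q_n^{-\delta\sigma/(2d)}$.
- Otherwise, writing it as $S(0,n)S(0,m)^{-1}f_m$, we see that its norm is $O(q_n^{-\sigma}q_m^{d})=O(q_n^{-\sigma/2})$.

There are $n+1\lesssim1$ terms. With (7), this gives $\|S(0,n)(\Phi_0-\chi)\|=O(q_n^{-\delta'})$ for some $\delta'>0$. By (a), $\Phi_0-\chi$ satisfies (3), and we conclude as in 5.4. ∎
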